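\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Short proofs of bilinear estimates and GWP for DKG]{Short Proofs of
Bilinear Estimates and of Global Well-Posedness for the Dirac-Klein-Gordon
Equation on $\RR^{1+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Candy \cite{Candy}. The bilinear
estimates in $X^{s,b}_\pm(\RR^2)$ follow from the Cauchy-Schwarz inequality and
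one pointwise inequality between weights, with no dyadic decomposition. A single
family of examples shows that they are sharp. Global well-posedness for the
Dirac-Klein-Gordon equation below the charge class follows from one continuity
argument on the whole time interval, with no $I$-method and no induction over
time steps. The argument covers the larger range $-\frac16<s<0$,
$|s|<r\leq 1+s$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The spaces $X^{s,b}_\pm$, adapted to the operators $\p_t\pm\p_x$ on $\RR^{1+1}$,
have the norms
$$\|\psi\|_{X^{s,b}_\pm}=\big\|\jb{\xi}^s\jb{\tau\pm\xi}^b\,
\widetilde\psi(\tau,\xi)\big\|_{L^2_{\tau,\xi}},
\qquad \jb{\cdot}=(1+|\cdot|^2)^{\frac12}.$$
Products of waves moving in opposite directions obey better estimates in these
spaces than the Sobolev product law predicts. Particular estimates of this kind
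underlie the local theory of Selberg and Tesfahun \cite{ST}, and the full range,
up to endpoints, was found by Candy \cite[Theorem 1]{Candy}. In the statement,
$b_{min}\leq b_{med}\leq b_{max}$ are the numbers $b_1,b_2,b_3$ in increasing
order, and $a_+=\max\{a,0\}$.

\begin{theorem}[Candy]\label{thm:bil}
Suppose that the real numbers $s_j,b_j$, $j=1,2,3$, satisfy
\begin{equation}\label{cond:b}
b_i+b_j>0\quad(i\neq j),\qquad b_1+b_2+b_3>\tfrac12,
\end{equation}
and, for $k=1,2$,
\begin{align}
s_1+s_2&\geq0,\label{cond:1}\\
s_k+s_3&>-b_{min},\label{cond:2}\\
s_k+s_3&>\tfrac12-b_1-b_2-b_3,\label{cond:3}\\
s_1+s_2+s_3&>\tfrac12-b_3,\label{cond:4}\\
s_1+s_2+s_3&>(\tfrac12-b_{max})_++(\tfrac12-b_{med})_+-b_{min}.\label{cond:5}
\end{align}
Then
\begin{equation}\label{trilinear}
\Big|\int_{\RR^2}\psi_1\psi_2\psi_3\,dx\,dt\Big|\lesssim
\|\psi_1\|_{X^{s_1,b_1}_\pm}\|\psi_2\|_{X^{s_2,b_2}_\pm}
\|\psi_3\|_{X^{s_3,b_3}_\mp}.
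\end{equation}
Conversely, \eqref{trilinear} implies \eqref{cond:b}--\eqref{cond:5} with each
$>$ replaced by $\geq$.
\end{theorem}

The proof in \cite{Candy} follows the method of Tao \cite{Tao} and of D'Ancona,
Foschi, and Selberg \cite{DFS}. It localises three frequencies and three
modulations dyadically, uses an orthogonality lemma, and sums the pieces case by
case. Sharpness comes from eleven separate examples.

Here we apply Cauchy-Schwarz first, which leaves a pointwise inequality between
weights. We then write the logarithm of each weight as an integral over a level
$R$. At a given level, all that matters is which weights exceed $R$. The
hypotheses of Theorem \ref{thm:bil} turn out to be one inequality for each
possible answer, and the same list gives the counter examples.

The Cauchy-Schwarz step is standard \cite[Lemma 3.9]{Tao}, and the three
quantities in \eqref{def:Pi} below are those in Candy's bound for a dyadic piece.
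Testing an inequality only on patterns of large and small variables is familiar
from power counting \cite{Weinberg} and from the description of a tropical linear
space by its flats \cite{AK}. Examples built from subspaces are standard for
Brascamp-Lieb inequalities \cite{BCCT}. No result from these papers is used.

\medskip
The application involves the wave-Sobolev norms
$$\|\phi\|_{H^{\rho,b}}=\big\|\jb{\xi}^\rho\jb{|\tau|-|\xi|}^b\,
\widetilde\phi(\tau,\xi)\big\|_{L^2_{\tau,\xi}}.$$
A special case of \cite[Corollary 2]{Candy} is enough for our purposes.

\begin{corollary}\label{cor}
Let $b_0,b_1,b_2\in[\frac14,\frac34]$ and $b=\min\{b_1,b_2\}$. If
$$\rho+s_1\geq0,\qquad \rho+s_2\geq0,\qquad s_1+s_2>-\min\{b_0,b\},
\qquad \rho+s_1+s_2>\tfrac12-b,$$
then
$$\Big|\int_{\RR^2}\phi\,\psi_1\psi_2\,dx\,dt\Big|\lesssim
\|\phi\|_{H^{\rho,b_0}}\|\psi_1\|_{X^{s_1,b_1}_\pm}\|\psi_2\|_{X^{s_2,b_2}_\mp}.$$
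\end{corollary}

\begin{proof}
Split $\widetilde\phi$ according to the sign of $\tau\xi$. On each piece the
$H^{\rho,b_0}$ norm equals one of the two $X^{\rho,b_0}_\pm$ norms, so we can
apply Theorem \ref{thm:bil} with the $\psi_j$ of the opposite sign in the third
place. Conditions \eqref{cond:b}--\eqref{cond:2} and \eqref{cond:4} are
immediate, and \eqref{cond:3} follows from \eqref{cond:2} because
$b_{max}+b_{med}\geq\frac12$. Finally, the right side of \eqref{cond:5} is at
most $\frac12-b$. If $b\leq\frac12$, this holds because $b_{med}\geq b$ and
$(\frac12-b_{max})_+\leq b_{min}$. If $b>\frac12$, the right side equals
$-b_{min}\leq-\frac14$.
\end{proof}

We turn to the Dirac-Klein-Gordon (DKG) equation. In terms of the components of
the spinor $\psi=(\psi_+,\psi_-)\in\CC^2$ and the real field $\phi$, it reads
\begin{equation}\label{DKG}
\begin{split}
(\p_t\pm\p_x)\psi_\pm&=i(\phi-M)\psi_\mp,\\
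(\p_t^2-\p_x^2+m^2)\phi&=2\Re\big(\psi_+\overline{\psi_-}\big),
\end{split}
\end{equation}
where $M,m\in\RR$. The data are
\begin{equation}\label{data}
\big(\psi(0),\phi(0),\p_t\phi(0)\big)\in H^s\times H^r\times H^{r-1}.
\end{equation}

Chadam \cite{Chadam} constructed global solutions for $s=r=1$. Machihara,
Nakanishi, and Tsugawa \cite{MNT} proved local well-posedness for $s>-\frac12$,
$|s|\leq r\leq1+s$, and these solutions are global when $s\geq0$ because the
charge $\|\psi(t)\|_{L^2}$ is conserved. For $s<0$ the charge may be infinite.
Selberg \cite{Selberg} obtained global solutions for $-\frac18<s<0$ and a
restricted range of $r$, by combining Bourgain's frequency truncation
\cite{Bourgain} with an induction on free waves. Tesfahun \cite{Tesfahun}
widened the range of $r$ with the $I$-method. Candy \cite[Theorem 3]{Candy}
refined that argument and reached
\begin{equation}\label{oldrange}
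-\tfrac16<s<0,\qquad s-\tfrac14+\sqrt{(s-\tfrac14)^2-s}<r\leq1+s.
\end{equation}

\begin{theorem}\label{thm:gwp}
The problem \eqref{DKG}, \eqref{data} is globally well-posed whenever
$$-\tfrac16<s<0,\qquad |s|<r\leq1+s.$$
\end{theorem}

This contains \eqref{oldrange}. Indeed, the lower bound for $r$ there is the
positive root of $2r^2+(1-4s)r+2s$, and at $r=|s|$ this polynomial equals
$s(1+6s)<0$. For these $s$, the problem is ill-posed when $r<|s|$; see the
account in \cite{MO}.

To prove Theorem \ref{thm:gwp} we subtract from $\psi$ the free evolution of the
high frequencies of its data, and estimate the charge of the remainder. The same
free wave appears in \cite{Selberg}, as do estimates of the same shape as
\eqref{E1} and \eqref{E2} below and the use of the charge to bound the Duhamel
part of $\phi$. Splitting the data only once, and then using an energy
inequality on the whole time interval, is an idea that Gallagher and Planchon
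\cite{GP} applied to the cubic wave equation, following Calder\'on. What makes
it work here is Lemma \ref{lem:transport}: a bounded potential of size $Q$ costs
only a factor $Q^{1/2}$ in the $X^{0,\beta}_\pm$ norm, $\beta<\frac12$, of a
solution whose charge is known. As in \cite{Candy}, we take the local theory as
given. The two existence results that we quote are stated at the start of
Section \ref{sec:gwp}.

\medskip
Section \ref{sec:linear} contains two linear estimates, and Section
\ref{sec:gwp} the proof of Theorem \ref{thm:gwp}. The two halves of Theorem
\ref{thm:bil} are proved in Sections \ref{sec:bil} and \ref{sec:counter}, which
do not depend on Sections \ref{sec:linear} and \ref{sec:gwp}.

\medskip
\textbf{Notation}: We write $\widehat f$ and $\widetilde u$ for the Fourier
transforms in $x$ and in $(t,x)$. Sobolev norms are normalised so that
$H^0=L^2$, and
$\|\phi[t]\|_{H^\rho}=\|\phi(t)\|_{H^\rho}+\|\p_t\phi(t)\|_{H^{\rho-1}}$.
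The relation $a\lesssim b$ means $a\leq Cb$, and $a\approx b$ means
$a\lesssim b\lesssim a$. Complex conjugation preserves the $X^{s,b}_\pm$ and
$H^{\rho,b}$ norms.

\section{Linear Estimates}\label{sec:linear}

Fix $T>0$ and $0<\beta<\frac12$. Let $0<t_0\leq T$ and
$\chi=\ind_{[0,t_0]}(t)$. The constants in this section may depend on $T$,
$\beta$, and $m$, but not on $t_0$. Solutions are assumed to lie in
$C([0,t_0];H^1)\cap C^1([0,t_0];L^2)$.

\begin{lemma}\label{lem:transport}
If $(\p_t\pm\p_x)u=F_1+F_2$ on $[0,t_0]\times\RR$, then for every $R\geq1$
$$\|\chi u\|_{X^{0,\beta}_\pm}\lesssim R^\beta\sup_{[0,t_0]}\|u(t)\|_{L^2}
+R^{\beta-1}\|\chi F_1\|_{L^2}+R^{2\beta-1}\|\chi F_2\|_{X^{0,-\beta}_\pm}.$$
In particular, $\|\chi u\|_{X^{a,\beta}_\pm}\lesssim\|u(0)\|_{H^a}$ for $a\leq0$
if $F_1=F_2=0$.
\end{lemma}

\begin{proof}
Put $\lambda=\tau\pm\xi$. By Plancherel, the region $|\lambda|\leq R$ contributes
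the first term. In the region $|\lambda|>R$, divide the identity
$$i\lambda\,\widetilde{\chi u}=\widetilde{\chi F_1}+\widetilde{\chi F_2}
+\widehat u(0,\xi)-e^{-it_0\tau}\widehat u(t_0,\xi)$$
by $\lambda$. The resulting weight $\jb\lambda^{\beta-1}$ is at most
$R^{\beta-1}$, is at most $R^{2\beta-1}\jb\lambda^{-\beta}$, and is square
integrable. These three facts handle $F_1$, $F_2$, and the boundary terms. For
the last claim, apply the estimate to $\jb{\p_x}^au$ with $R=1$.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $G\in L^2(\RR^{1+1})$ and $(\p_t^2-\p_x^2+m^2)\phi=G$ on $[0,t_0]\times\RR$.
Then
\begin{align}
\sup_{[0,t_0]}\|\phi[t]\|_{H^\rho}&\lesssim
\|\phi[0]\|_{H^\rho}+\|G\|_{H^{\rho-1,-\beta}},\label{wave:a}\\
\|\chi\phi\|_{H^{\rho,\beta}}&\lesssim
\|\phi[0]\|_{H^\rho}+\|\chi G\|_{H^{\rho-1,-\beta}}.\label{wave:b}
\end{align}
If $\phi$ has zero data, then also $\|\chi\phi\|_{L^\infty}\leq\|\chi G\|_{L^1}$.
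\end{lemma}

\begin{proof}
Fix $\xi$, and put $\omega=(\xi^2+m^2)^{1/2}$ and $L=\jb{|\tau|-|\xi|}$. For a
solution of $y''+\omega^2y=g$ on $[0,t]$, $t\leq T$, write
$e(y)=\sup_{[0,t]}(\jb\xi|y|+|y'|)$. Then
\begin{equation}\label{ode}
\jb\xi\Big|\int_0^te^{-i\tau t'}y\,dt'\Big|\lesssim
L^{-1}\Big(e(y)+\Big|\int_0^te^{-i\tau t'}g\,dt'\Big|\Big).
\end{equation}
This is trivial for bounded $L$. For large $L$ we have
$|\omega^2-\tau^2|\gtrsim L(\jb\xi+|\tau|)$, and \eqref{ode} follows by
integrating by parts twice.

Let $k(t)=\omega^{-1}\sin\omega t$. The functions $k(t-\cdot)$ and
$\jb\xi^{-1}k'(t-\cdot)$ solve the homogeneous equation with $e\lesssim1$. By
\eqref{ode}, the Duhamel kernels $\ind_{[0,t]}\jb\xi k(t-\cdot)$ and
$\ind_{[0,t]}k'(t-\cdot)$ therefore have Fourier transforms $O(L^{-1})$. Since
$\|L^{\beta-1}\|_{L^2_\tau}\lesssim1$, Duhamel's formula and Parseval give
\begin{equation}\label{energy}
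e\big(\widehat\phi(\cdot,\xi)\big)\lesssim\jb\xi|\widehat\phi(0,\xi)|
+|\p_t\widehat\phi(0,\xi)|+\|L^{-\beta}\widetilde G(\cdot,\xi)\|_{L^2_\tau}.
\end{equation}
Multiplying by $\jb\xi^{\rho-1}$ and taking the $L^2_\xi$ norm proves
\eqref{wave:a}. For \eqref{wave:b}, apply \eqref{ode} to
$y=\widehat\phi(\cdot,\xi)$, and use $L^{\beta-1}\leq L^{-\beta}$ together with
\eqref{energy} for $\chi G$. The last claim holds because the fundamental
solution $\frac12J_0(m\sqrt{t^2-x^2})\ind_{|x|<t}$ is bounded by $\frac12$.
\end{proof}

\section{Global Well-Posedness for the Dirac-Klein-Gordon Equation}\label{sec:gwp}

We quote the following two results. In both we may assume $M\geq0$, by changing
the signs of $\psi_-$, $\phi$, and $M$.
\begin{enumerate}
\item[(i)] (Chadam \cite{Chadam}.) Data in $H^1\times H^1\times L^2$ have a
global solution which is continuous in time with values in that space. We call
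such solutions \emph{regular}.
\item[(ii)] (Selberg and Tesfahun \cite[Theorem 1 and Section 2]{ST}.) Let
$-\frac14<s<0$ and $|s|\leq r\leq1+s$. Each ball of data \eqref{data} has a
common time of existence. The solution is obtained by contraction, and is unique,
in the time-localised class $\psi_\pm\in X^{s,b}_\pm$,
$(\phi,\p_t\phi)\in H^{r,b'}\times H^{r-1,b'}$, for suitable
$b,b'\in(\frac12,1]$. It depends continuously on the data.
\end{enumerate}
A regular solution belongs to the class in (ii), since the right sides of
\eqref{DKG} are in $C(\RR;L^2)$. Theorem \ref{thm:gwp} is a consequence of the
next bound.

\begin{proposition}\label{prop:apriori}
Let $s,r$ be as in Theorem \ref{thm:gwp}, and let $K,T\geq1$. Every regular
solution with $\|\psi(0)\|_{H^s}+\|\phi[0]\|_{H^r}\leq K$ satisfies
$$\sup_{[0,T]}\big(\|\psi(t)\|_{H^s}+\|\phi[t]\|_{H^r}\big)\leq C(K,T,s,r,M,m).$$
\end{proposition}

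\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Approximate the data by regular data. By Proposition \ref{prop:apriori}, the
regular solutions stay in a fixed ball on $[0,T]$. Finitely many applications of
(ii) then show that they converge on $[0,T]$ to a solution, which obeys the same
bound and depends continuously on the data. Negative times follow from the
symmetry
$(\psi_\pm,\phi)(t)\mapsto(\overline{\psi_\mp},\phi)(-t)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}
Put $\sigma=-s$. Since $\sigma<\min\{r,\frac16\}$, we can fix $\epsilon>0$ so
small that, with $\beta=\frac12-\epsilon$,
$$\delta:=\min\{r-\sigma-2\epsilon,\ \beta-3\sigma-2\epsilon\}>0.$$
Then $\epsilon+\sigma<\frac16$. Let $r_0=\min\{r,\beta\}$, so that
$r_0\geq\sigma+2\epsilon+\delta$. Corollary \ref{cor} with $b_0=b_1=b_2=\beta$
gives, by duality,
\begin{align}
\|\varphi u\|_{X^{0,-\beta}_\pm}&\lesssim\|\varphi\|_{H^{\rho,\beta}}
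\|u\|_{X^{2\epsilon-\rho,\beta}_\mp}\qquad(0\leq\rho\leq\beta),\label{E1}\\
\|u\overline v\|_{H^{-\beta,-\beta}}&\lesssim\|u\|_{X^{-\sigma,\beta}_+}
\|v\|_{X^{-\sigma,\beta}_-}.\label{E2}
\end{align}

Let $N\geq1$ be large. Let $h_\pm$ solve $(\p_t\pm\p_x)h_\pm=0$ with
$\widehat{h_\pm}(0)=\ind_{|\xi|>N}\widehat{\psi_\pm}(0)$, and let $\phi^0$ be the
free Klein-Gordon wave with the data of $\phi$. Write
$$\psi=h+w,\qquad\phi=\phi^0+\Phi.$$
Then $\|w(0)\|_{L^2}\leq2KN^\sigma$ and
\begin{equation}\label{eq:w}
(\p_t\pm\p_x)w_\pm=i(\phi-M)w_\mp+i(\phi-M)h_\mp.
\end{equation}
Suppose that $0<t_0\leq T$ and
\begin{equation}\label{boot}
\|w(t)\|_{L^2}\leq3KN^\sigma\qquad(0\leq t\leq t_0).
\end{equation}
We will show that the inequality is strict at $t=t_0$. Implied constants depend
only on $K,T,s,r,M,m$. With $\chi=\ind_{[0,t_0]}(t)$, define
\begin{gather*}
D=\sum_\pm\|\chi(\phi-M)h_\mp\|_{X^{0,-\beta}_\pm},\qquad
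W=\sum_\pm\|\chi w_\pm\|_{X^{0,\beta}_\pm},\\
Q=N^{2\sigma}+\|\chi\Phi\|_{H^{\beta,\beta}}+\|\chi\Phi\|_{L^\infty}.
\end{gather*}
These are finite by Lemmas \ref{lem:transport} and \ref{lem:wave}, since the
solution is regular. The same lemmas give
\begin{equation}\label{free}
\|\chi\phi^0\|_{H^{r_0,\beta}}\lesssim1,\qquad
\|\chi h_\pm\|_{X^{-a,\beta}_\pm}\lesssim N^{\sigma-a}\quad(a\geq\sigma).
\end{equation}

\medskip
\textbf{Bound on the forcing term.} Apply \eqref{E1} to $\phi^0$ with
$\rho=r_0$, and to $\Phi$ with $\rho=\beta$. For the mass term, the inequality
$\jb\xi\lesssim\jb{\tau+\xi}\jb{\tau-\xi}$ shows that
$\|\chi h_\mp\|_{X^{0,-\beta}_\pm}\lesssim\|\chi h_\mp\|_{X^{-\beta,\beta}_\mp}$.
By \eqref{free},
\begin{equation}\label{bound:D}
D\lesssim N^{\sigma+2\epsilon-r_0}+QN^{\sigma+2\epsilon-\beta}+N^{\sigma-\beta}
\lesssim N^{-\delta-2\sigma}Q.
\end{equation}

\medskip
\textbf{Bound on $w$.} Apply Lemma \ref{lem:transport} to \eqref{eq:w} with
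$$F_1=i(\Phi-M)w_\mp,\qquad F_2=i\phi^0w_\mp+i(\phi-M)h_\mp.$$
We have $\|\chi F_1\|_{L^2}\lesssim QN^\sigma$ by \eqref{boot}, and
$\|\chi F_2\|_{X^{0,-\beta}_\pm}\lesssim W+D$ by \eqref{E1} with $\rho=r_0$. Thus
$$W\lesssim R^\beta N^\sigma+R^{\beta-1}QN^\sigma+R^{-2\epsilon}(W+D).$$
Taking $R$ to be a large constant multiple of $Q$, we absorb $W$ and obtain
\begin{equation}\label{bound:W}
W\lesssim N^\sigma Q^{\frac12}+D.
\end{equation}

\medskip
\textbf{Bound on $\Phi$.} Write $\Phi=\Phi_1+\Phi_2$, where the $\Phi_j$ have
zero data and sources
$$G_1=2\Re\big(w_+\overline{w_-}\big),\qquad
G_2=2\Re\big(h_+\overline{h_-}+h_+\overline{w_-}+w_+\overline{h_-}\big).$$
By \eqref{boot},
$\|G_1(t)\|_{H^{\beta-1}}\lesssim\|G_1(t)\|_{L^1}\lesssim N^{2\sigma}$ on
$[0,t_0]$. By \eqref{E2} and \eqref{free},
$\|\chi G_2\|_{H^{-\beta,-\beta}}\lesssim1+W$. Now apply Lemma \ref{lem:wave} to
$\Phi_1$ with $\rho=\beta$, and to $\Phi_2$ with $\rho=1-\beta>\frac12$. The
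$L^\infty$ norm of $\Phi_1$ is controlled by the last claim of that lemma, and
that of $\Phi_2$ by Sobolev embedding. Hence
\begin{equation}\label{bound:Q}
Q+\sup_{[0,t_0]}\|\Phi[t]\|_{H^\beta}\lesssim N^{2\sigma}+W.
\end{equation}

\medskip
\textbf{The charge of $w$.} Together, \eqref{bound:D}, \eqref{bound:W}, and
\eqref{bound:Q} give $Q\lesssim N^\sigma Q^{1/2}+N^{-\delta}Q$. For large $N$ it
follows that
\begin{equation}\label{closed}
Q\lesssim N^{2\sigma},\qquad W\lesssim N^{2\sigma},\qquad D\lesssim N^{-\delta}.
\end{equation}
Since $\phi-M$ is real, the first term on the right of \eqref{eq:w} does not
change the charge. Therefore
\begin{align*}
\|w(t_0)\|_{L^2}^2&=\|w(0)\|_{L^2}^2
+2\Re\sum_\pm\int_0^{t_0}\!\!\int_\RR i(\phi-M)h_\mp\overline{w_\pm}\,dx\,dt\\
&\leq4K^2N^{2\sigma}+CDW\leq(4K^2+C'N^{-\delta})N^{2\sigma}.
\end{align*}
Fix $N$, depending only on $K,T,s,r,M,m$, so large that \eqref{closed} holds and
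$C'N^{-\delta}<K^2$. Then \eqref{boot} is strict at $t_0$. As $\|w(t)\|_{L^2}$
is continuous, it cannot reach $3KN^\sigma$ on $[0,T]$, and all the bounds above
hold with $t_0=T$. In particular, $\|\psi(t)\|_{H^s}$ and $\|\Phi[t]\|_{H^\beta}$
are bounded on $[0,T]$. So is $\|\phi^0[t]\|_{H^r}$, and this proves the
proposition when $r\leq\beta$.

\medskip
\textbf{The range $\beta<r\leq1+s$.} Now $t_0=T$ and $N$ is fixed. By
\eqref{free} and \eqref{closed}, $\chi\phi$ is bounded in $H^{\beta,\beta}$ and
$\chi\psi_\pm$ in $X^{s,\beta}_\pm$. Corollary \ref{cor} with $\rho=b_0=\beta$,
$(s_1,b_1)=(s,\beta)$, and $(s_2,b_2)=(-s,\frac14)$ then bounds
$\chi\phi\psi_\mp$ in $X^{s,-1/4}_\pm$. Extend $\psi_\pm$ from $[0,T]$ to all
times by
$$u_\pm(t,x)=e^{-|t-t'|}\psi_\pm\big(t',x\mp(t-t')\big),$$
where $t'$ is the point of $[0,T]$ nearest to $t$. Both $u_\pm$ and
$(\p_t\pm\p_x)u_\pm-i\chi\phi\psi_\mp$ are bounded in $L^2_tH^s_x$, so
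$$\|u_\pm\|_{X^{s,3/4}_\pm}\lesssim\|u_\pm\|_{L^2_tH^s_x}
+\|(\p_t\pm\p_x)u_\pm\|_{X^{s,-1/4}_\pm}\lesssim1.$$
Finally, apply Corollary \ref{cor} with $\rho=1-r$, $b_0=\beta$, $s_1=s_2=s$, and
$b_1=b_2=\frac34$. This is allowed because $1-r+s\geq0$, $2s>-\beta$, and
$1-r+2s\geq s>-\frac14$. It bounds $u_+\overline{u_-}$ in $H^{r-1,-\beta}$, and
\eqref{wave:a} with $\rho=r$ completes the proof. \qed

\section{Bilinear Estimates}\label{sec:bil}

We prove that \eqref{cond:b}--\eqref{cond:5} imply \eqref{trilinear}. Reversing
time if necessary, take $\pm=+$. Put $\lambda_1=\tau_1+\xi_1$,
$\lambda_2=\tau_2+\xi_2$, and $\lambda_3=\tau_3-\xi_3$. In these variables, the
constraint that the three space-time frequencies sum to zero defines the
four-dimensional space
$$\Gamma=\big\{(\xi,\lambda)\in\RR^3\times\RR^3:\ \xi_1+\xi_2+\xi_3=0,\ \
\lambda_1+\lambda_2+\lambda_3+2\xi_3=0\big\},$$
with Lebesgue measure $\mu$. Write $N_j=\jb{\xi_j}$ and $L_j=\jb{\lambda_j}$;
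these are functions on $\Gamma$, not dyadic numbers. By Plancherel,
\eqref{trilinear} is equivalent to
\begin{equation}\label{fourier}
\int_\Gamma\mm\prod_{j=1}^3f_j(\xi_j,\lambda_j)\,d\mu\lesssim
\prod_{j=1}^3\|f_j\|_{L^2},\qquad \mm=\prod_{j=1}^3N_j^{-s_j}L_j^{-b_j},
\end{equation}
for all $f_j\geq0$. We compare $\mm$ with a power of
\begin{equation}\label{def:Pi}
\Pi=\min\{N_{min}L_{min},\ L_1L_3,\ L_2L_3\}.
\end{equation}

\begin{lemma}\label{lem:CS}
If $\theta>\frac12$, then \eqref{fourier} holds with $\Pi^{-\theta}$ in place of
$\mm$.
\end{lemma}

\begin{proof}
It suffices to treat the weight $\jb p^{-\theta}\jb q^{-\theta}$, where $(p,q)$
is $(\xi_i,\lambda_j)$ for some $i,j$, or $(\lambda_1,\lambda_3)$, or
$(\lambda_2,\lambda_3)$. Choose an index $l$ that occurs in neither $p$ nor $q$.
Then $(p,q,\xi_l,\lambda_l)$ are linear coordinates on $\Gamma$. (In the last two
cases, the three $\lambda_j$ determine $\xi_3$, and $l\neq3$.) The four variables
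$\xi_j,\lambda_j$ with $j\neq l$ are also coordinates. By Cauchy-Schwarz, the
integral is at most
$$\Big(\int_\Gamma\jb p^{-2\theta}\jb q^{-2\theta}f_l^2\,d\mu\Big)^{\frac12}
\Big(\int_\Gamma\prod_{j\neq l}f_j^2\,d\mu\Big)^{\frac12}
\lesssim\prod_{j=1}^3\|f_j\|_{L^2}.\qedhere$$
\end{proof}

It remains to show that $\mm\lesssim\Pi^{-\theta}$ for some $\theta>\frac12$.
Call a pair $(A,B)$ of subsets of $\{1,2,3\}$ \emph{admissible} if
$$|A|\neq1\qquad\text{and}\qquad|B|+\ind_{3\in A}\neq1.$$
Here $A$ will index the large $\xi_j$ and $B$ the large $\lambda_j$.
Admissibility says that neither equation of $\Gamma$ has exactly one large term.
For any pair, set
$$s(A)=\sum_{j\in A}s_j,\qquad b(B)=\sum_{j\in B}b_j,\qquad
d(A,B)=\ind_{|B|=3}+\ind_{|A|=3}\,\ind_{3\in B\text{ or }\{1,2\}\subset B}.$$

\begin{lemma}\label{lem:table}
Under \eqref{cond:b}--\eqref{cond:5}, there is $\theta>\frac12$ such that
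$s(A)+b(B)\geq\theta\,d(A,B)$ for every admissible pair.
\end{lemma}

\begin{proof}
The table lists all admissible pairs, with $k\in\{1,2\}$.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
A&B&d(A,B)&\text{hypothesis}\\\hline
\emptyset\text{ or }\{1,2\}&\emptyset&0&\eqref{cond:1}\\
\emptyset\text{ or }\{1,2\}&|B|\geq2&|B|-2&\eqref{cond:b},\ \eqref{cond:1}\\
\{k,3\}&|B|=1\text{ or }2&0&\eqref{cond:2}\\
\{k,3\}&|B|=3&1&\eqref{cond:3}\\
\{1,2,3\}&\{3\}&1&\eqref{cond:4}\\
\{1,2,3\}&B\neq\emptyset,\{3\}&|B|-1&\eqref{cond:5}
\end{array}$$
In the first row $s(A)+b(B)\geq0=d(A,B)$. In every other row the stated
hypothesis gives $s(A)+b(B)>\frac12d(A,B)$. For the third row, note that
$b_i+b_j>b_{min}$, because the larger of $b_i,b_j$ is positive. For the last row,
use the identity
\begin{equation}\label{max}
\max_{B\neq\emptyset}\Big(\frac{|B|-1}{2}-b(B)\Big)
=(\tfrac12-b_{max})_++(\tfrac12-b_{med})_+-b_{min},
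\end{equation}
which is seen by writing the bracket as $\sum_{j\in B}(\frac12-b_j)-\frac12$.
As there are finitely many pairs, $\frac12$ can be increased slightly.
\end{proof}

\begin{proof}[Proof of \eqref{trilinear}]
Take $\theta$ from Lemma \ref{lem:table}, and fix a point of $\Gamma$. For
$R\geq1$ let
$$A_R=\{j:N_j>R\},\qquad B_R=\{j:L_j>R\}.$$
The identity $xy=\min\{x,y\}\max\{x,y\}$ gives
$$\Pi=L_{min}Z,\qquad Z=\min\big\{N_{min},\,\max\{L_3,\min\{L_1,L_2\}\}\big\},$$
and by definition $d(A_R,B_R)=\ind_{L_{min}>R}+\ind_{Z>R}$. Since
$\log x=\int_1^\infty\ind_{x>R}\,\frac{dR}R$ for $x\geq1$,
\begin{equation}\label{layer}
-\log\big(\mm\,\Pi^\theta\big)=
\int_1^\infty\big(s(A_R)+b(B_R)-\theta\,d(A_R,B_R)\big)\frac{dR}R.
\end{equation}
The bracket is bounded, and it is nonnegative whenever $(A_R,B_R)$ is admissible.
Otherwise $R$ lies between the two largest of $N_1,N_2,N_3$, or between the two
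largest of $L_1,L_2,L_3,N_3$. By the equations of $\Gamma$, these pairs of
numbers have ratio at most $2$ and $4$ respectively. The inadmissible levels thus
have $\frac{dR}R$ measure at most $\log8$, and \eqref{layer} is bounded below by
a constant. Hence $\mm\lesssim\Pi^{-\theta}$, and \eqref{fourier} follows from
Lemma \ref{lem:CS}.
\end{proof}

\section{Counter Examples}\label{sec:counter}

The converse part of Theorem \ref{thm:bil} comes from the same admissible pairs.

\begin{proposition}\label{prop:counter}
If \eqref{fourier} holds, then $s(A)+b(B)\geq\frac12d(A,B)$ for every admissible
pair. Consequently \eqref{cond:b}--\eqref{cond:5} hold with $\geq$ in place of
$>$.
\end{proposition}

\begin{proof}
Let $V\subset\Gamma$ be the subspace on which $\xi_j=0$ for $j\notin A$ and
$\lambda_j=0$ for $j\notin B$. There is a point $z\in V$ whose remaining
coordinates are all nonzero. Indeed, as $|A|\neq1$, we can choose nonzero
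$\xi_j$, $j\in A$, with sum zero. As $|B|+\ind_{3\in A}\neq1$, we can then choose
nonzero $\lambda_j$, $j\in B$, with sum $-2\xi_3$.

Given a subspace $U\subset V$, a small fixed $c>0$, and a large $R$, consider
$$\Omega=Rz+\{y\in U:|y|\leq cR\}+\{y\in\Gamma:|y|\leq1\}.$$
On $\Omega$, the weights $N_j$, $j\in A$, and $L_j$, $j\in B$, are comparable to
$R$, and the others are comparable to $1$. So $\mm\approx R^{-s(A)-b(B)}$ there.
Let $\pi_j(\xi,\lambda)=(\xi_j,\lambda_j)$, and test \eqref{fourier} on
$f_j=\ind_{\pi_j\Omega}$. Since $\mu(\Omega)\gtrsim R^{\dim U}$ and
$|\pi_j\Omega|\lesssim R^{\dim\pi_jU}$, letting $R\to\infty$ gives
\begin{equation}\label{necessary}
s(A)+b(B)\geq\dim U-\frac12\sum_{j=1}^3\dim\pi_jU.
\end{equation}
If $d(A,B)=0$, take $U=\{0\}$. Otherwise take $U=V$. The dimensions are as
follows, up to the order of the projections.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
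|A|&B&\dim V&\dim\pi_jV&d(A,B)\\\hline
0&|B|=3&2&1,1,1&1\\
2&|B|=3&3&2,2,1&1\\
3&\{3\}&2&1,1,1&1\\
3&|B|=2&3&2,2,1&1\\
3&|B|=3&4&2,2,2&2
\end{array}$$
(In the third row, $\lambda_3=-2\xi_3$ on $V$.) In each case the right side of
\eqref{necessary} equals $\frac12d(A,B)$, which proves the first claim.

The non-strict forms of the conditions are now special cases. For \eqref{cond:b}
take $A=\emptyset$. For \eqref{cond:1} take $(A,B)=(\{1,2\},\emptyset)$. For
\eqref{cond:2} and \eqref{cond:3} take $A=\{k,3\}$, with $|B|=1$ and $|B|=3$. For
\eqref{cond:4} take $A=\{1,2,3\}$ and $B=\{3\}$. For \eqref{cond:5} take
$A=\{1,2,3\}$, note that $d(A,B)\geq|B|-1$ for all $B\neq\emptyset$, and use
\eqref{max}.
\end{proof}

\end{document}
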